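\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Lifting the flux ceiling of an atom laser with a spatially shaped Raman outcoupler}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how fast a two-state outcoupler can turn a trapped condensate into an atom laser beam of narrow linewidth. For an ideal gas under gravity, we prove that plane-wave outcouplers are limited to a rate $7\omega\sqrt{\bar n}$, where $\omega$ is the trap frequency and $\bar n\le1$ is the mean vibrational excitation of the trapped atoms. No Rabi frequency, chirp, pulse sequence or momentum kick raises this ceiling. We then construct a static Raman outcoupler with a shaped profile that exceeds it by a factor proportional to the kick. Up to an error that we bound for all times, the condensate decays exponentially in its own mode, the line is Fourier limited, and no shutdown occurs. The linear scaling with the kick is optimal. At large kick the advantage persists in the three-dimensional Gross-Pitaevskii equations.
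\end{abstract}
\maketitle

\section{Introduction}

An atom interferometer needs many atoms per second, and it needs them in a narrow band of energies. Atom lasers, the coherent beams drawn from Bose-Einstein condensates, meet the second requirement well and have been studied extensively as sources for inertial sensors \cite{review}. Their weakness is flux. For a condensate of given size, both flux and linewidth are set by the outcoupler that transfers atoms from a trapped to an untrapped state.

The flux cannot be raised simply by driving harder, because a bound dressed state forms and shuts the laser down \cite{jeffers,shutdown,arnold}. Robins \emph{et al.} argued that the momentum kick of a Raman transition postpones shutdown \cite{peak}, and Dugu\'e \emph{et al.} compared two-state and multi-state coupling theoretically \cite{dugue}. Debs \emph{et al.} tested these ideas experimentally \cite{debs}. They inferred a flux limit about 2.1 times higher for a two-state Raman outcoupler than for a radio frequency (rf) one, and proposed that larger kicks would give much larger gains.

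Other work has treated flux and linewidth in separate regimes. Johnsson \emph{et al.} derived a Fourier-limited line at weak coupling, assuming that the condensate stays in one mode \cite{johnsson}. Bernard \emph{et al.} estimated that quasicontinuous rf outcoupling into a guide is restricted to rates below the trap frequency \cite{bernard}. Bolpasi \emph{et al.} avoided shutdown by sweeping a strong rf field and reached about seven times the flux of Ref.~\cite{debs}, but the output becomes a single short pulse once the sweep outruns the trap \cite{bolpasi}. To our knowledge, no outcoupler has been shown to combine a rate far above the trap frequency with a Fourier-limited line and an undisturbed condensate.

In this paper we construct one, and show why the usual outcouplers cannot do the same. In Sec.~II we prove that every plane-wave two-state outcoupler has a ceiling independent of the kick. In Sec.~III we show that a static, spatially shaped coupling drains the condensate at any rate $\Gamma$ with an amplitude error of order $\Gamma\ell/v$, where $\ell$ is the size of the cloud and $v$ the kick velocity. In Sec.~IV we compare the two by the same criteria, prove that the scaling $v/\ell$ is optimal, and include interactions. All results are analytical.

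Our profile is a mode function divided by the square root of its accumulated norm. This form is known from the design of optical waveguide couplers \cite{ulrich} and, in the time domain, from photon pulse shaping \cite{cirac,kiilerich}. Spatially varying couplings have also been proposed for photon retrieval \cite{asenjo} and giant atoms \cite{diekmann}, and position-dependent loss appears in phenomenological atom laser models \cite{kneer}. The new elements here are the ceiling, the use of this profile to protect the source mode of an atom laser, and the error bounds with dispersion, trap motion and gravity included.

\section{The flux ceiling of a uniform outcoupler}

\noindent We use the one-dimensional two-level model of Ref.~\cite{debs}, but retain the kinetic energy. Set $\hbar=m=\omega=1$, so that lengths are in units of $\ell=\sqrt{\hbar/m\omega}$, and measure $z$ downwards from the centre of the cloud. Gravity enters through $G=g/\omega^2\ell$ and the downward kick through $k=v/\omega\ell$. The trapped and untrapped amplitudes obey
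\begin{equation}\label{model}
\begin{aligned}
i\partial_t\psi&=a^\dagger a\,\psi+W^*u,\\
i\partial_tu&=(H_u-k^2/2)\,u+W\psi ,
\end{aligned}
\end{equation}
where $a=(z+ip)/\sqrt2$ and $H_u=p^2/2-Gz$. Any further detuning is absorbed in the phase of the coupling $W(z,t)$. Initially $u=0$ and $\psi=\phi=\pi^{-1/4}e^{-z^2/2}$. We write $\Psi=(\psi,u)$ and use $\|\cdot\|$ for the $L^2$ norm. The coupling is piecewise continuous in $t$ and has bounded derivatives in $z$, so $\Psi$ remains smooth and rapidly decreasing.

Let the outcoupler act for a time $T$, and let $N(t)=\|\psi\|^2$ be the trapped fraction. We describe its performance by
\begin{equation}
\begin{gathered}
\frac1{\bar\Gamma}=\int_0^T\!N\,dt,\qquad
\bar n=\bar\Gamma\int_0^T\!\|a\psi\|^2dt,\\
S(\tau)=\big|\langle u(T)|e^{-i\tau H_u}|u(T)\rangle\big| .
\end{gathered}
\end{equation}
The rate $\bar\Gamma$ is the inverse residence time in the trap, and $\bar n$ is the mean number of vibrational quanta per trapped atom. The temporal coherence $S$ is the modulus of the Fourier transform of the beam's energy spectrum.

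A cloud that is kicked out suddenly has an energy spread of about $\kappa/\sqrt2$, where $\kappa=\sqrt{k^2+G^2}$. We call the output \emph{narrow-line} if
\begin{equation}\label{narrow}
S(2/\kappa)-N(T)\ge0.9 .
\end{equation}
This is a mild demand. Complete extraction into a Lorentzian line of full width $\kappa/10$ or less satisfies it.

A \emph{uniform} outcoupler has $W=\Omega(t)e^{ikz}$, with $\Omega(t)$ an arbitrary complex function. This covers two-state rf and plane-wave Raman coupling of any strength, with any sweep or pulse sequence. Put $\tilde u=e^{-ikz}u$ and $U=\exp\{-i\tau[(p+k)^2/2-Gz]\}$, and consider
\begin{equation}
\chi(t)=\langle\psi|U|\psi\rangle+\langle\tilde u|U|\tilde u\rangle .
\end{equation}
Since $\Omega$ is a number, it commutes with $U$, and the coupling terms cancel in $\dot\chi$. The Hamiltonian of $\tilde u$ also commutes with $U$. Only the trap term survives:
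\begin{equation}\label{chidot}
\dot\chi=i\langle a\psi|[a,U]\psi\rangle-i\langle[a,U^\dagger]\psi|a\psi\rangle .
\end{equation}
A uniform outcoupler therefore cannot narrow the energy distribution by itself. The narrowing must be done by motion in the trap.

Free fall gives $U^\dagger aU-a=\tau(p+k+G\tau/2+iG)/\sqrt2$, and the same with $\tau\to-\tau$ for $UaU^\dagger$. Hence
\begin{equation}
|\dot\chi|\le\sqrt2\,\tau\|a\psi\|\big[\|p\psi\|+(\kappa+G\tau/2)\|\psi\|\big].
\end{equation}
A Gaussian integral gives the initial value,
\begin{equation}
|\chi(0)|=\Big(1+\frac{\tau^2}4\Big)^{-1/4}\exp\Big[-\frac{G^2\tau^2}4-\frac{k^2\tau^2}{4+\tau^2}\Big],
\end{equation}
while $|\chi(T)|\ge S(\tau)-N(T)$. We integrate over time, using $\|p\psi\|^2\le2\|a\psi\|^2+\|\psi\|^2$ and the Cauchy-Schwarz inequality. For every $\tau>0$ this yields
\begin{multline}\label{general}
S(\tau)-N(T)\le e^{-\kappa^2\tau^2/(4+\tau^2)}\\
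+\frac{\sqrt{2\bar n}\,\tau}{\bar\Gamma}\Big(\kappa+\frac{G\tau}2+\sqrt{2\bar n+1}\Big).
\end{multline}

Now take $\tau=2/\kappa$, with $\kappa\ge10$ and $\bar n\le1$. The right side is then at most $0.372+3.61\sqrt{\bar n}/\bar\Gamma$. Restoring units, we find that every uniform outcoupler with a narrow-line output obeys
\begin{equation}\label{ceiling}
\boxed{\;\bar\Gamma\le7\,\omega\sqrt{\bar n}\;}
\end{equation}
The trap of Ref.~\cite{debs} has $G\simeq17.5$, so the condition on $\kappa$ holds there even for rf coupling.

Equation~(\ref{ceiling}) does not conflict with the measured factor of 2.1, which concerns saturation of the outcoupled fraction in an interacting gas. It does show that larger plane-wave kicks cannot keep raising the flux of a narrow-line beam from a quiet source. It also restricts the single-mode approximation of Ref.~\cite{johnsson} to rates small compared with $\omega$.

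\section{The shaped outcoupler}

\noindent Suppose that each part of the cloud loses atoms at the same rate $\Gamma$. The beam passing the point $z$ then carries the flux $\Gamma F(z)$, where $F(z)=\int_{-\infty}^z\phi^2$, and has amplitude $|u|\simeq\sqrt{\Gamma F/k}$. Uniform loss requires $|W||u|=\Gamma\phi/2$. The phase of $W$ must also follow that of the accelerating beam. This suggests the time-independent coupling
\begin{equation}\label{design}
\begin{gathered}
W(z)=\tfrac12\sqrt{\Gamma k}\;w(z)\,e^{i\theta(z)},\qquad \theta=kz+\frac{Gz^2}{2k},\\
w=\frac{\phi}{\sqrt{F+\delta^4}},\qquad\delta=\frac\Gamma k .
\end{gathered}
\end{equation}
The intensity is weighted towards the top of the cloud, and the wavefront is slightly curved. The term $\delta^4$ makes $w$ bounded and rapidly decreasing.

Throughout this section we assume $k\ge G\ge1$ and $1\le\Gamma\le k/2$, so that $1/k\le\delta\le1/2$. The letter $C$ denotes constants independent of all these parameters. We will prove that, after the coupling is switched on suddenly,
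\begin{equation}\label{main}
\boxed{\;\sup_{t\ge0}\big\|\psi(t)-e^{-\Gamma t/2}\phi\big\|\le\varepsilon\equiv6\delta+\frac Ck\;}
\end{equation}
We will then bound the excitation of the trap and the spectrum of the beam.

First replace $u$ by $e^{i\theta}u$. The coupling becomes the real function $V=\frac12\sqrt{\Gamma k}\,w$, and the beam Hamiltonian becomes, exactly,
\begin{equation}
\tilde H=kp+\tfrac12\Pi^2,\qquad\Pi=p+bz,\qquad b=G/k\le1 .
\end{equation}
Let $D_y=e^{-ipy}$ be translation by $y$. Since $D_y^\dagger\Pi D_y=\Pi+by$, the propagator factorizes in the manner of Ref.~\cite{avron}:
\begin{equation}
e^{-i\tilde Hy/k}=D_ye^{-iq_y/k},\quad q_y=\tfrac12\int_0^y(\Pi+by')^2dy' .
\end{equation}

We need some elementary facts about the profile. Birnbaum's inequality \cite{birnbaum}, $e^{s^2/2}\int_s^\infty e^{-x^2/2}dx\ge(\sqrt{s^2+4}-s)/2$ for $s\ge0$, gives $\phi^2/F\le|z|+\sqrt{z^2+2}$ for $z\le0$. For $z\ge0$ we have $\phi^2/F\le2\phi^2$. Consequently
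\begin{equation}\label{wbound}
w^2\le1.45\,e^{-z},\qquad w^2\le C(1+|z|)
\end{equation}
for all $z$. Also $w'=-(z+w^2/2)w$. Thus $w$, $|zw|$ and $|w'|$ are all bounded by $C\rho$, where $\rho=(1+|z|)\phi/\sqrt F$. Moreover, every derivative of
\begin{equation}
f=w\phi=2\,\partial_z\sqrt{F+\delta^4}
\end{equation}
is $f$ times a polynomial in $z$ and $w^2$. The norms $\|f\|_n=\|(1+a^\dagger a)^{n/2}f\|$ are therefore bounded uniformly in $\delta$.

The next estimate states that outcoupled atoms leave the coupling region and do not return. For $0\le\lambda\le1$, $y\ge0$, integer $n\ge2$ and any function $h$,
\begin{equation}\label{escape}
\|\rho\,D_ye^{-i\lambda q_y/k}h\|\le C_n(1+y)^{4-n/2}\|h\|_n .
\end{equation}
To prove it, note that conjugation by $D_ye^{-i\lambda q_y/k}$ takes $z$ to $Z+Y$, where
\begin{equation}
Z=z+\frac{\lambda y}k\Pi,\qquad Y=y+\frac{\lambda by^2}{2k}.
\end{equation}
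The function $\rho$ grows at most quadratically as $z\to-\infty$ and decays faster than any power as $z\to+\infty$. Treating $|\zeta|\le Y/2$ and $|\zeta|>Y/2$ separately gives
\begin{equation}
\rho(\zeta+Y)\le C_n(1+|\zeta|)^n(1+Y)^{2-n}
\end{equation}
for all real $\zeta$. Since $Z$ is linear in $z$ and $p$, the left side of Eq.~(\ref{escape}) is at most
\begin{equation}
C_n(1+Y)^2\Big(\frac{1+\lambda y/k}{1+Y}\Big)^n\|h\|_n .
\end{equation}
We have $Y\ge y$, and $Y\ge\sqrt{2\lambda Gy^3}/k$ by the inequality of arithmetic and geometric means. The fraction is therefore at most $C(1+y)^{-1/2}$. Together with $1+Y\le(1+y)^2$, this proves Eq.~(\ref{escape}).

Now define the memory kernel and its large-kick limit,
\begin{equation}
K(y)=wD_ye^{-iq_y/k}f,\qquad K_0(y)=wD_yf .
\end{equation}
Their difference is $-(i/k)\int_0^1wD_ye^{-i\lambda q_y/k}q_yf\,d\lambda$. We measure it in the norm $\|h\|_*=\|h\|+\|zh\|+\|\Pi h\|$. We have $\|q_yf\|_n\le C_n(1+y)^3$, and moving $\Pi$ past $D_y$ costs one more power of $y$. Equation~(\ref{escape}) with $n=22$ then gives
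\begin{equation}\label{kernel}
\|K_0\|_*+k\|K-K_0\|_*\le C(1+y)^{-3}.
\end{equation}
The profile was chosen so that
\begin{equation}\label{identity}
\int_0^\infty\! K_0\,dy=w\int_{-\infty}^z\!f=2\phi-2\delta^2w .
\end{equation}

Let $c(t)=e^{-\Gamma t/2}$ for $t\ge0$ and $c(t)=0$ for $t<0$. We compare $\Psi$ with the trial state $\Psi_a=(c\phi,u_a)$, where
\begin{equation}
u_a(t)=-i\int_0^te^{-i\tilde H(t-s)}V\phi\,c(s)\,ds .
\end{equation}
It has the correct initial value and solves the beam equation exactly. In the trap equation it leaves the residual $r=i\dot c\phi-Vu_a$, that is,
\begin{multline}
r=\frac{i\Gamma}4\Big\{c(t)\Big[\int_0^\infty\!K\,dy-2\phi\Big]\\
+\int_0^\infty\!K(y)\big[c(t-y/k)-c(t)\big]dy\Big\}.
\end{multline}
The error $\xi=\Psi-\Psi_a$ evolves unitarily apart from the source $-r$, so $\|\xi(t)\|\le\int_0^\infty\|r\|\,dt$ at all times. Using $\int_0^\infty c\,dt=2/\Gamma$ and $\int_0^\infty|c(t-s)-c(t)|\,dt\le2s$, we obtain
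\begin{equation}\label{residual}
\int_0^\infty\!\|r\|dt\le\frac12\Big\|\int_0^\infty\!K\,dy-2\phi\Big\|+\frac\delta2\int_0^\infty\!y\|K\|dy .
\end{equation}

By Eq.~(\ref{kernel}), replacing $K$ by $K_0$ on the right costs at most $C/k$. By Eq.~(\ref{identity}), the first term then equals
\begin{equation}
\delta^2\|w\|=\delta^2\sqrt{\ln(1+\delta^{-4})}\le\delta .
\end{equation}
For the second term, Eq.~(\ref{wbound}) gives
\begin{equation}
\|K_0\|^2=\int w(z+y)^2w(z)^2\phi(z)^2dz\le1.45^2e^{1-y},
\end{equation}
so that term is below $4.8\,\delta$. Thus $\|\xi(t)\|\le\varepsilon$ for all $t$, which proves Eq.~(\ref{main}).

In particular, the trapped fraction at late times is at most $\varepsilon^2$. There is no shutdown, although the coupling is switched on suddenly and its strength $\sqrt{\Gamma k}$ may be arbitrarily large.

The first power of $\delta$ in Eq.~(\ref{main}) is exact. Equation~(\ref{wbound}) gives $\|f\|^2<2$, so the usual short-time bound on a survival amplitude reads $\mathrm{Re}\langle\phi|\psi\rangle\ge1-t^2\|V\phi\|^2/2\ge1-\Gamma kt^2/4$. At $t=2/(2k+\Gamma)$ this exceeds $e^{-\Gamma t/2}$ by at least $\delta/5$.

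We next bound the excitation, taking $T=8/\Gamma\le8$. Equation~(\ref{residual}) also holds in the norm $\|\cdot\|_*$. Since $\delta^2w\le\delta\phi F^{-1/4}$, Eqs.~(\ref{kernel}) and (\ref{identity}) give $\int\|r\|_*dt\le C\delta$. Let $M=\|\Pi\xi\|+\|z\xi_t\|$, where $\xi_t$ is the trapped component of $\xi$. The relevant commutators are
\begin{equation}
\begin{gathered}
{}[\Pi,a^\dagger a]=ib\Pi-i(1+b^2)z,\quad[\Pi,\tilde H]=iG,\\
[\Pi,V]=-iV',\quad[z,a^\dagger a]=i(\Pi-bz).
\end{gathered}
\end{equation}
They imply
\begin{equation}\label{gronwall}
\dot M\le3M+\big(G+\sup|V'|+\sup|zV|\big)\|\xi\|+\|r\|_* .
\end{equation}
Both suprema are at most $C\sqrt{\Gamma k}\ln(1/\delta)$. This follows from Eq.~(\ref{wbound}) for $z^2\le8\ln(1/\delta)$, and from $w\le\phi/\delta^2$ elsewhere. Gronwall's inequality now gives $M\le C[\sqrt\delta\ln(1/\delta)+G/k]$ for $t\le T$.

We have $\|a\psi\|=\|a\xi_t\|\le\sqrt2M$. Also, Eq.~(\ref{main}) gives $|\Gamma/\bar\Gamma-1|\le e^{-8}+4\varepsilon+8\varepsilon^2$. For $\varepsilon\le0.01$, therefore, $\bar\Gamma$ is within 5\% of $\Gamma$ and
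\begin{equation}\label{nbar}
\bar n\le C\big[\delta\ln^2\delta+(G/k)^2\big].
\end{equation}

For the spectrum, imagine that the coupling is left on beyond $T$. The Hamiltonian is static, so $\langle\Psi(T)|\Psi(T+\tau)\rangle=\langle\phi|\psi(\tau)\rangle$, which is within $\varepsilon$ of $c(\tau)$. The trial state obeys
\begin{equation}
\Psi_a(T+\tau)=\big(0,e^{-i\tilde H\tau}u_a(T)\big)+c(T)\Psi_a(\tau).
\end{equation}
Hence $\Psi(T+\tau)$ is within $3\varepsilon+c(T)$ of $(0,e^{-i\tilde H\tau}u(T))$, while $\Psi(T)$ is within $\varepsilon+c(T)$ of $(0,u(T))$. For every $\tau\ge0$ it follows that
\begin{equation}\label{line}
\big|S(\tau)-e^{-\Gamma\tau/2}\big|\le5\varepsilon+2e^{-\Gamma T/2}.
\end{equation}
To this accuracy the line is a Lorentzian of full width $\Gamma$, the Fourier limit. For $T=8/\Gamma$ and $\varepsilon\le0.01$, the criterion (\ref{narrow}) is satisfied.

\section{Comparison of shaped and uniform outcouplers}

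\noindent Fix the trap, with $G\ge1$, and a tolerance $0<n_0\le1$. We ask for a narrow-line beam with $\bar n\le n_0$. By Eq.~(\ref{ceiling}), no uniform outcoupler with $\kappa\ge10$ exceeds the rate $7\omega\sqrt{n_0}$. By Eqs.~(\ref{main}), (\ref{nbar}) and (\ref{line}), there is a $\delta>0$, depending only on $n_0$, such that the shaped outcoupler meets the same requirements for all sufficiently large $v$, with
\begin{equation}\label{linear}
\Gamma=\delta\,v/\ell,\qquad T=8/\Gamma .
\end{equation}
Its advantage over the best uniform outcoupler thus grows in proportion to the kick, without bound.

No coupling $W(z,t)$ can improve on this scaling. Let $v_{\max}$ be the largest value of the rms speed $\|p\Psi\|$ during outcoupling. Because $W$ commutes with $z$, we have $\|z\Psi(T)\|\le2^{-1/2}+v_{\max}T$. In the laboratory frame,
\begin{equation}
[z,e^{-i\tau H_u}]=e^{-i\tau H_u}(p\tau+G\tau^2/2).
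\end{equation}
Taking the expectation value in $u(T)$ gives
\begin{equation}
\sqrt2+2v_{\max}T\ge\tau\big[kS(\tau)-\|(p-k)u(T)\|\big].
\end{equation}
Consider a narrow-line beam with $k\ge10G$ and a well-defined velocity, $\|(p-k)u(T)\|\le k/20$. At $\tau=2/\kappa$ the right side exceeds $1.69$. In physical units,
\begin{equation}\label{optimal}
T\ge\ell/(8v_{\max}).
\end{equation}
This is a quantitative form of the Fourier limit discussed in Ref.~\cite{johnsson}.

The shaped outcoupler satisfies these hypotheses at large $k$, with $v_{\max}=k+O(1)$. Indeed, $\Pi$ represents $p-k$ for the beam, and Eq.~(\ref{gronwall}) applied to $\Psi$ itself, with $r=0$, shows that $\|\Pi\Psi\|+\|z\psi\|$ stays bounded as $k\to\infty$ at fixed $\delta$ and $G$. The best mean flux from $N_0$ atoms is therefore of order $N_0v/\ell$, and a static outcoupler attains it.

We now show that the advantage survives interactions. Replace Eq.~(\ref{model}) by the three-dimensional coupled Gross-Pitaevskii equations, with fixed interaction constants. Let $\phi(\bm r)>0$ be the ground state in a harmonic trap, which is smooth and rapidly decreasing. Use Eq.~(\ref{design}) with $w=\phi/\sqrt{F+\eta}$, where $F(\bm r)$ is the integral of $\phi^2$ along the vertical line above $\bm r$. Fix $\eta>0$ and $\delta=\Gamma/k$, and rescale time as $s=kt$. After removing the phase $\theta$, the equations read
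\begin{equation}
i\partial_s\Psi=H_0\Psi+\frac{R(\Psi)}k,\quad
H_0=\begin{pmatrix}0&\frac{\sqrt\delta}2w\\ \frac{\sqrt\delta}2w&p_z\end{pmatrix}.
\end{equation}
Here $R$ consists of the cubic terms and of Hamiltonians quadratic in $\bm r$ and $\bm p$, with coefficients bounded as $k\to\infty$.

Let $L=1+\bm p^2+\bm r^2$. Its commutators with $H_0$ and with the quadratic Hamiltonians are bounded relative to $L$. In three dimensions, the Sobolev inequalities bound $L$ acting on the cubic terms by a multiple of $\|L\Psi\|^3$. Hence
\begin{equation}
\frac d{ds}\|L\Psi\|\le C'\|L\Psi\|+\frac{C'}k\|L\Psi\|^3,
\end{equation}
with $C'$ independent of $k$. For large $k$, $\|L\Psi\|$ is therefore bounded on $0\le s\le8/\delta$, uniformly in $k$. So is $\|R(\Psi)\|$, and $\Psi$ differs from $e^{-iH_0s}\Psi(0)$ by $O(1/k)$.

For the evolution under $H_0$, Eq.~(\ref{residual}) holds with $K=K_0$. We conclude that, for $t\le8/\Gamma$,
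\begin{equation}\label{gp}
\|\psi-e^{-\Gamma t/2}\phi\|\le\sqrt\eta\,\|w\|+\frac\delta2\int_0^\infty\!y\|K_0\|dy+O(1/k).
\end{equation}
The square of the first term is $\int\phi^2\eta/(F+\eta)\,d^3r$, which tends to zero with $\eta$ by dominated convergence. The integral in the second term is finite and independent of $\delta$. Choosing first $\eta$, then $\delta$, and then $k$ makes the error as small as desired, with $\Gamma$ still proportional to $k$. The derivation of Eq.~(\ref{line}) also applies to $H_0$, and gives the coherence at delays $\tau=d/k$, for any fixed $d$, up to a further $O(1/k)$.

For a uniform outcoupler, the cancellation leading to Eq.~(\ref{chidot}) is unaffected by interactions. Let $h_t$ be the Gross-Pitaevskii operator of the trapped state and $h_u$ the mean-field potential of the beam. Then $|\dot\chi|\le2E$, where $E=\sup_t(\|h_t\psi\|+\|h_uu\|)$, and so
\begin{equation}
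S(\tau)-N(T)\le|\chi(0)|+2ET .
\end{equation}
At $\tau=d/k$, the value $|\chi(0)|$ tends to $\langle\phi|D_d|\phi\rangle$ as $k\to\infty$, which is small if $d$ exceeds the size of the cloud. A uniform outcoupler thus needs a time of order $1/E$ to produce a coherent beam, however large the kick. The shaped outcoupler keeps $E$ bounded while $T\to0$.

These results have three limitations. First, we have neither optimized the constants nor evaluated $C$, so the advantage is proved for large kicks. In the trap of Ref.~\cite{debs}, $\ell\simeq1\,\mu$m and each pair of photon recoils adds about 16 to $k$. Our bounds do not establish a gain for a single two-photon kick in that trap. Weaker traps increase $k$ for the same recoil, but they increase $G$ faster unless gravity is partly compensated.

Second, we treat $W$ as freely designable. An experiment must shape the light on the scale of the cloud and cancel the accompanying light shifts. Spontaneous emission and collisions beyond the mean field are also outside the model.

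Third, the ceiling is proved for two internal states. It covers the two-state version of the swept scheme of Ref.~\cite{bolpasi}, but not its five-state realization with an anti-trapped beam.

\section{Conclusion}

\noindent A larger momentum kick does not by itself remove the flux limit of a narrow-line atom laser. With plane-wave coupling, only motion in the trap can narrow the spectrum, and the rate is at most $7\omega\sqrt{\bar n}$. A two-state Raman outcoupler with the static profile of Eq.~(\ref{design}) escapes this limit. It drains the whole cloud evenly into a Fourier-limited beam without shutdown, at a rate proportional to $v/\ell$, and no two-state outcoupler scales better. Large momentum transfer can therefore deliver the gain anticipated in Ref.~\cite{debs}, provided that the coupling is shaped to the condensate.

\end{document}
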